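# Point processes and the Thoma simplex: the classification of fermion liftings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski found that the spectral measures $P_{zz'}$ of the generalized regular representations of the infinite symmetric group become fermion (determinantal) point processes when the Thoma parameters are multiplied by an independent gamma variable. We determine all measures on the Thoma simplex with this property, assuming that the parameters sum to 1 and that the kernel is continuous and Hermitian or $J$-Hermitian. They are parametrized by $2\times2$ matrix functions analytic in a half-plane.

Each of these measures has a stationary tail process and obeys a law of large numbers. A stationary kernel is a tail kernel exactly when it satisfies Szegő's condition. For $P_{zz'}$ we compute the determinant of the matrix function. This explains the periodicity of the tail in $z,z'$ and shows that, for $|z+z'|<1$, the measure $P_{zz'}$ can be rebuilt from its tail.

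**Contents.** Introduction. 1. Fermion processes on two lines. 2. Lifting and the classification theorem. 3. Memoryless processes. 4. Return to the simplex. 5. Tails and decay rates. 6. Reconstruction from the tail. 7. The measures $P_{zz'}$. 8. The scalar case and Poisson–Dirichlet. References.

This paper takes up the results of [BO1] and its companions [O1, B1, B2, O2]. Its purpose is to find the general structure behind them.

The Thoma simplex consists of the pairs of sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$, $\beta_1\ge\beta_2\ge\dots\ge0$ with total sum at most 1. We work on the face $\Omega_0$ where the sum equals 1. The measures $P_{zz'}$ of [KOV, O1] live on this face. Here either $z'=\bar z\notin\mathbb Z$, or $z$ and $z'$ lie strictly between the same two consecutive integers.

The *lifting* of a measure, with parameter $t>0$, multiplies all the coordinates by an independent variable with density $s^{t-1}e^{-s}/\Gamma(t)$. The description of $P_{zz'}$ rests on the fact that its lifting with $t=zz'$ is a fermion process [B1, B2]. In the same way, the lifting of a Poisson–Dirichlet measure is a Poisson process. The latter property is characteristic, by Lukacs' theorem [Lu, TVY]. We solve the corresponding problem for fermion processes, where the answer is an infinite-dimensional family.

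The solution also accounts for two observations of [BO1]. There the small Thoma parameters were shown to form a stationary "tail process" with a $\sin/\operatorname{sh}$ or $\operatorname{sh}/\operatorname{sh}$ kernel. The authors noted that some admissible kernels of this form do not occur as tails. They also found that the tail is unchanged by $(z,z')\mapsto(z+1,z'+1)$, and asked whether this is related to the degeneration of $P_{zz'}$ at the integers. We shall see that the missing kernels are tails of other members of the family. The shift multiplies a certain analytic function by a Blaschke factor, and at the integers only such factors remain.

Several tools are borrowed. The homogeneous infinite measure attached to a lifting follows [TVY]. Our construction is modeled on the description of Poisson–Dirichlet measures in [ABT]. The triangular and Wiener–Hopf factorizations are those of Gohberg and Krein [GK1, GK2]. For processes on $\mathbb Z$, Lyons and Steif [LS] related conditioning on a half-line to outer functions.

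Section 1 contains preliminaries. The classification is stated in section 2 and proved in sections 3 and 4. Sections 5 and 6 go from a measure to its tail and back. Section 7 treats $P_{zz'}$, and section 8 gives examples.

## 1. Fermion processes on two lines

Let $X=\mathbb R\times\{+,-\}$, with Lebesgue measure. We write its points as $x=(u,\varepsilon)$ and $y=(w,\varepsilon')$. Put $X_\tau=[\tau,\infty)\times\{+,-\}$. Let $S_\tau$ be the shift $u\mapsto u+\tau$, and let $G_\tau$ be the event that the configuration lies in $X_\tau$.

Fix $J=1$ or $J=\operatorname{diag}(1,-1)$, and put $A^\sharp=JA^*J$. By a *kernel* we always mean a continuous function $K(x,y)$ which, viewed as a $2\times2$ matrix $K(u,w)$, satisfies $K(u,w)^\sharp=K(w,u)$. A *fermion process* has correlation functions $\rho_n=\det[K(x_i,x_j)]$ for some kernel. A *gauge transformation* replaces $K(x,y)$ by $\varphi(x)K(x,y)\overline{\varphi(y)}$, where $\varphi$ is any function of modulus 1. It preserves all principal minors.

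We use two known facts. First, a kernel defines a process if and only if
$$\|2K-1\|\le1 . \tag{1.1}$$
For $J=1$ this is the Macchi–Soshnikov condition $0\le K\le1$ [Ma, S]. For the other $J$ it is Lytvynov's condition $-1\le(2K-1)J\le1$ [L]. These theorems are applied on compact sets, where their trace hypotheses follow from Mercer's theorem.

Inequality (1.1) says that $K^*K\le\operatorname{Re}K$. Testing on approximate delta functions and using Fatou's lemma, we get
$$\int|K(y,x)|^2dy\le K(x,x). \tag{1.2}$$

Second, if $h$ is bounded and $\int|h|\rho_1<\infty$, then $hK$ is Hilbert–Schmidt by (1.2), and
$$\mathbb E\prod_{x\in\omega}(1+h(x))={\det}_2(1+hK)\,\exp\int h\rho_1 . \tag{1.3}$$
For compactly supported $h$ this is the Fredholm series. The general case follows by monotone convergence for $|h|$ and then dominated convergence.

The next lemma is a version of the rule for multiplicative functionals [Bu, BQ].

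**Lemma 1.1.** *Let $K$ be the kernel of a process on $X$ or $X_\tau$. Let $g\ge0$ be bounded, continuous on a finite union $Y$ of closed intervals, and zero off $Y$. Assume that*

- *$\int|g-1|\rho_1<\infty$ and $Z=\mathbb E\prod g(x)>0$;*
- *the map $y\mapsto|g-1|^{1/2}K(\cdot,y)$ is continuous into $L^2$.*

*Then the process with density $Z^{-1}\prod g(x)$ is a fermion process on $Y$ with kernel*
$$K^g=\sqrt g\,K\,(1+(g-1)K)^{-1}\sqrt g .$$
*Moreover, $(K^g)^{g'}=K^{gg'}$ whenever the left side is defined.*

*Proof.* Write $h=g-1=h_1h_2$ with $|h_1|=h_2=|h|^{1/2}$. By (1.3), $1+hK$ is invertible. Put
$$M=K(1+hK)^{-1}=K-Kh_1(1+h_2Kh_1)^{-1}h_2K. \tag{1.4}$$
The last expression defines a continuous function $M(x,y)$, for which $MhK=K-M$ pointwise. Also $M^\sharp=M$.

For bounded, compactly supported $f$ we have
$$1+(h+gf)K=(1+gfM)(1+hK).$$
Use ${\det}_2((1+A)(1+B))={\det}_2(1+A)\,{\det}_2(1+B)\,e^{-\operatorname{tr}AB}$. Then (1.3) gives
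$$\mathbb E\prod g(1+f)=Z\,{\det}_2(1+gfM)\exp\int gf\,M(x,x)\,dx .$$
This is $Z$ times the Fredholm series of $fK^g$, which proves the first claim. The same factorization with $1+f=g'$ proves the second. ∎

By (1.2), the continuity hypothesis is automatic if $g-1$ has compact support. It is also automatic if the process lives on a half-line $X_\tau$ and $g\to1$ at $+\infty$.

## 2. Lifting and the classification theorem

We encode $(\alpha,\beta)$ by the configuration of the points $(-\ln\alpha_j,+)$ and $(-\ln\beta_j,-)$, omitting zero parameters. The *mass* of a configuration is $|\omega|=\sum_{x\in\omega}e^{-u}$. If $0<|\omega|<\infty$, the *shape* of $\omega$ is the point $S_{\ln|\omega|}\omega$ of $\Omega_0$.

Let $P$ be a probability measure on $\Omega_0$. We call $(P,t)$ a *fermion pair* if the lifting of $P$ with parameter $t$ is a fermion process on $X$.

Let $\mathcal S$ be the set of functions
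$$\Theta(s)=1-\int_0^\infty e^{-su}v(u)\,du,\qquad\operatorname{Re}s>0,$$
such that $v\not\equiv0$ is a continuous, square integrable $2\times2$ matrix function on $[0,\infty)$, $v(0)=v(0)^\sharp$, and
$$\|2\Theta(s)\Theta(s)^\sharp-1\|\le1,\qquad\operatorname{Re}s>0. \tag{2.1}$$
Define a kernel on $X_0$ by
$$K_\Theta(u,w)=v(u-w)-\int_0^w v(u-r)\,v(w-r)^\sharp\,dr,\qquad u\ge w\ge0. \tag{2.2}$$

**Theorem 2.1.** (a) *For $\Theta\in\mathcal S$, the kernel $K_\Theta$ defines a process $Q_\Theta$, and $Q_\Theta\{|\omega|\le1\}>0$. Let $P_\Theta$ be the law of the shape of $\omega$ conditioned on this event. Then $(P_\Theta,\operatorname{tr}v(0))$ is a fermion pair.*

(b) *Every fermion pair arises in this way.*

(c) *If the lifting has a real kernel, then $v$ can be taken real. A real $v$ is determined by the pair, up to changing the sign of both off-diagonal entries.*

**Comments.** 1) For $J=1$, condition (2.1) is $\|\Theta(s)\|\le1$. The double Laplace transform of $K_\Theta$ is then the de Branges–Rovnyak kernel $(1-\Theta(s)\Theta(r)^*)/(s+\bar r)$, see [dBR].

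2) For $J=\operatorname{diag}(1,-1)$, the proof of Lemma 3.1 shows that (2.1) amounts to
$$|\det\Theta|^2+|\Theta_{-+}|^2\le|\Theta_{--}|^2,\qquad|\det\Theta|^2+|\Theta_{+-}|^2\le|\Theta_{++}|^2 .$$

3) The theorem does not cover discontinuous kernels, kernels with neither symmetry, or measures charging the complement of $\Omega_0$. For complex $v$ we do not describe all coincidences among the $P_\Theta$. For instance, $v$, $\bar v$ and $e^{i\kappa u}v$ give the same measure.

## 3. Memoryless processes

Call a process $Q$ on $X_0$ *memoryless of rate* $t>0$ if its restriction to $G_\tau$ equals $e^{-t\tau}S_\tau Q$ for every $\tau\ge0$. In words, after an initial gap the process starts afresh.

Let $v$ be as in section 2, but do not yet assume (2.1). Put
$$(Tf)(u)=f(u)-\int_0^u v(u-r)f(r)\,dr .$$
On every interval $[0,N]$ the operator $T$ is invertible and $1-K_\Theta=TT^\sharp$.

**Lemma 3.1.** *The kernel $K_\Theta$ satisfies (1.1) if and only if $\Theta$ satisfies (2.1).*

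*Proof.* Let $E_\pm=(1\pm J)/2$. On $[0,N]$, condition (1.1) reads $-E_-\le TJT^*\le E_+$. Equivalently,
$$TE_\pm T^*\le R_\pm R_\pm^*,\qquad R_\pm=E_\pm+TE_\mp .$$
The operators $R_\pm$ are invertible, since $R_\pm-1$ are Volterra operators. So (1.1) says that $\|R_\pm^{-1}TE_\pm\|\le1$ on every interval $[0,N]$.

These are causal convolution operators. For large $\operatorname{Re}s$ their transfer functions are
$$F_\pm=(E_\pm+\Theta E_\mp)^{-1}\Theta E_\pm .$$
By the Paley–Wiener theorem, they are contractions on all intervals exactly when $F_\pm$ extend to analytic contractive functions in $\operatorname{Re}s>0$.

The same algebra applies to the matrix $\Theta(s)$. It shows that (2.1) is equivalent to $\|F_\pm(s)\|\le1$ off the discrete set where the inverses fail to exist. Bounded isolated singularities are removable, so the two conditions agree. ∎

When (2.1) holds, a direct computation of $T^\sharp$ on exponentials gives
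$$(1-K_\Theta)\big(e^{-\bar su}\xi\big)=T\big(e^{-\bar su}\,\Theta(s)^\sharp\xi\big),\qquad\xi\in\mathbb C^2,\ \operatorname{Re}s>0. \tag{3.1}$$

**Theorem 3.2.** *The memoryless fermion processes are exactly the $Q_\Theta$ with $\Theta\in\mathcal S$. The rate of $Q_\Theta$ is $\operatorname{tr}v(0)$.*

*Proof.* *Step 1 (sufficiency).* The process $Q_\Theta$ exists by Lemma 3.1. Split $[0,N]$ at $\tau$, so that $T$ is block triangular with diagonal blocks $T_1,T_2$. Since $T_1T_1^\sharp$ is invertible, $Q_\Theta(G_\tau)>0$.

By Lemma 1.1, conditioning on $G_\tau$ replaces $1-K_\Theta$ by its Schur complement $T_2T_2^\sharp$. So the conditioned kernel is $K_\Theta(u-\tau,w-\tau)$. Hence $Q_\Theta(G_\tau)$ is multiplicative in $\tau$, and it equals $1-\tau\operatorname{tr}v(0)+o(\tau)$. Finally $v(u)=K_\Theta(u,0)$, so (1.2) gives
$$0<\int_0^\infty\operatorname{tr}v^*v\,du\le\operatorname{tr}v(0). \tag{3.2}$$

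*Step 2 (triangular factorization).* Conversely, let $Q$ be memoryless with kernel $K$. Let $\chi_\tau$ be the indicator of $0\le u<\tau$, and put $M_\tau=K(1-\chi_\tau K)^{-1}$. Fredholm's formulas, whose denominator is $e^{-t\tau}$, show that $M_\tau(u,w)$ is jointly continuous.

The resolvent identity gives $\partial_\tau M_\tau(u,w)=M_\tau(u,\tau)M_\tau(\tau,w)$. Put $V(u,r)=M_r(u,r)$ for $u\ge r$ and integrate over $0\le\tau\le w$:
$$K(u,w)=V(u,w)-\int_0^wV(u,r)V(w,r)^\sharp\,dr,\qquad u\ge w. \tag{3.3}$$
This identity is preserved when the same gauge transformation is applied to $K$ and $V$. We shall find one that makes $V$ a function of $u-r$.

*Step 3 (a path of kernels for one process).* The kernels
$$H_\tau(u,w)=M_\tau(u+\tau,w+\tau),\qquad H_0=K,$$
all define $Q$. Being continuous, they have the same principal minors everywhere. In particular $H_\tau(x,x)$ and $|H_\tau(x,y)|$ do not depend on $\tau$.

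Join $x\ne y$ by an edge if $K(x,y)\ne0$. For a cycle of this graph let $c_\tau=\prod H_\tau(x_i,x_{i+1})$. We use the chordless cycle argument known from the principal minor problem [RKT].

If the cycle has no chord, the principal minor on its vertices is $\pm(c_\tau+\bar c_\tau)$ plus terms independent of $\tau$. Thus $\operatorname{Re}c_\tau$ and $|c_\tau|$ are constant. So $c_\tau$ takes at most two values, and by continuity it is constant. If the cycle has a chord $xy$, then $c_\tau$ is the product of the values of two shorter cycles divided by $H_\tau(x,y)H_\tau(y,x)$. By induction all the $c_\tau$ are constant.

The ratios $H_\tau(x,y)/K(x,y)$ therefore have product 1 around every cycle. Hence $H_\tau$ is obtained from $K$ by a gauge function $\varphi_\tau$. Gauge transformations commute with passing to the resolvent, because the factors at the integration variables cancel in Fredholm's formulas. Condition $H_\tau$ on $G_r$ and use the last claim of Lemma 1.1. Viewing $\varphi_\tau(u)$ as a diagonal matrix, we get
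$$V(u+\tau,r+\tau)=\varphi_\tau(u)\,V(u,r)\,\varphi_\tau(r)^*. \tag{3.4}$$

*Step 4 (removing the gauge on one line).* Call the line $\varepsilon$ *active* if $K_{\varepsilon\varepsilon}(0,0)>0$. At least one line is active, since $t=\operatorname{tr}K(0,0)$. If $\varepsilon$ is not active, then (1.2) for $H_r$ shows that column $\varepsilon$ of $V$ vanishes.

Let $\varepsilon$ be active. By (3.4), the entry $V_{\varepsilon\varepsilon}(u,r)$ has no zeros in some strip $0\le u-r\le\delta$. Moving from $0$ to $u$ in short steps, we see that $\varphi_\tau(u,\varepsilon)/\varphi_\tau(0,\varepsilon)$ is continuous in $(\tau,u)$. Write it as $e^{i\psi(\tau,u)}$, with $\psi$ real and continuous and $\psi(0,0)=0$.

Compare (3.4) for $\tau+\sigma$ with its successive application for $\sigma$ and $\tau$. This gives
$$\psi(\tau,\sigma)+\psi(\tau+\sigma,u)=\psi(\tau,\sigma+u)+\psi(\sigma,u), \tag{3.5}$$
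first modulo $2\pi$ and then exactly, by continuity.

Put $b_1(\tau)=\int_0^1\psi(\tau,u)\,du$ and $b_2(\tau)=\int_0^\tau\psi(u,1)\,du$. Integrating (3.5) over $0\le u\le1$ gives
$$\psi(\tau,\sigma)+b_1(\tau+\sigma)-b_1(\tau)-b_1(\sigma)=\int_0^\sigma[\psi(\tau,u+1)-\psi(\tau,u)]\,du .$$
By (3.5), the integrand is $\psi(\tau+u,1)-\psi(u,1)$. Hence
$$\psi(\tau,\sigma)=b(\tau+\sigma)-b(\tau)-b(\sigma),\qquad b=b_2-b_1 .$$
Apply the gauge $e^{-ib(u)}$ on the line $\varepsilon$. Then (3.4) holds with $\varphi_\tau$ constant on that line. Do this for every active line.

*Step 5 (the off-diagonal entries).* The diagonal entries of $V$ now depend only on $u-r$.

Suppose both lines are active. The shift by $\tau$ multiplies $V_{+-}$ by a number $\gamma(\tau)$ of modulus 1, and $V_{-+}$ by its conjugate. Unless both entries vanish, $\gamma$ is continuous and multiplicative, so $\gamma(\tau)=e^{i\kappa\tau}$. The gauge $e^{-i\kappa u}$ on the line $+$ removes this factor.

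Suppose only one line is active, say $+$. The only entry left is $W(u,h)=V_{-+}(u,u-h)$, for $0\le h\le u$. By (3.4), the functions $W(u+\tau,\cdot)$ and $W(u,\cdot)$ agree on $[0,u]$ up to a constant of modulus 1. If $W\not\equiv0$, choose $h_0$ with $W(h_0,h_0)\ne0$. For $u\ge h_0$, choose the gauge at $(u,-)$ so that $W(u,h_0)>0$. For $u<h_0$, choose it so that $W(u,\cdot)$ agrees with $W(h_0,\cdot)$ on $[0,u]$. Then $W(u,h)$ is independent of $u$ and continuous in $h$.

In both cases $V(u,r)=v(u-r)$, with $v$ continuous and $v(0)=v(0)^\sharp$. By (3.3), the kernel (2.2) has the same principal minors as $K$, so it defines $Q$. Now $v\in L^2$ by (1.2), and Lemma 3.1 gives $\Theta\in\mathcal S$. ∎

**Remark 3.3.** If $K$ is real, all gauge functions can be taken equal to $\pm1$. Then $\psi=0$, $\kappa=0$, and $v$ is real. If moreover both lines are active, no gauge is needed and $K=K_\Theta$.

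Suppose two real functions $v,v'$ define the same process. Their cycle products are real, so the argument of step 3 shows that they coincide. It follows that
$$v'(u-r)=\varphi(u)v(u-r)\varphi(r)$$
for a function $\varphi$ with values $\pm1$. On an active line $\varphi$ is constant, because $v_{\varepsilon\varepsilon}$ and $v'_{\varepsilon\varepsilon}$ are positive near 0. If a line, say $-$, is not active, then $v'_{-+}(h)=\varphi(u,-)\varphi(0,+)v_{-+}(h)$ for all $u\ge h$, so one sign serves for all $h$. Thus $v'$ differs from $v$ at most in the sign of the off-diagonal part.

## 4. Return to the simplex

Let $\widetilde P$ be the lifting of any probability measure $P$ on $\Omega_0$. The measure $\nu=e^{|\omega|}\widetilde P$ is the product of $P$ and $s^{t-1}ds/\Gamma(t)$, in the coordinates shape and mass. Hence
$$\nu(S_\tau B)=e^{-t\tau}\nu(B). \tag{4.1}$$
For $N\ge0$ put $\widetilde P_N=\widetilde P(\,\cdot\mid G_{-N})$, and let $\widetilde P_\infty=\widetilde P$.

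**Lemma 4.1.** *If $\widetilde P_N$ is a fermion process with kernel $K$, then*
$$\int e^{-u}K(x,x)\,dx\le C,\qquad\int e^{-u}|K(x,y)|^2dx\le Ce^{w},$$
*with $C$ depending only on $t$.*

*Proof.* A Thoma parameter $\xi$ is lifted to a point with density $s^te^{-s}/\Gamma(t)$ at $w$, where $s=e^{-w}/\xi$. We have $(1+s)s^te^{-s}\le C/s=Ce^w\xi$. Since the parameters sum to 1, the correlation measures of $\widetilde P$ satisfy
$$\rho_1(y)+\int e^{-u}\rho_2(dx,y)\le Ce^w,\qquad\int e^{-u}\rho_1(x)\,dx=t .$$
Similar bounds hold for $\widetilde P_N$, because $G_{-N}$ contains the event $\{|\omega|\le1\}$.

Now $|K(x,y)|^2\le\rho_1(x)\rho_1(y)+\rho_2(x,y)$. This gives the second inequality for almost all $y$, and Fatou's lemma extends it to all $y$. ∎

*Proof of Theorem 2.1.* *Step 1 (claims (b) and (c)).* Let $K$ be the kernel of $\widetilde P$, and put
$$g(x)=\exp(e^{-u})\ \text{ for }u\ge0,\qquad g(x)=0\ \text{ for }u<0. \tag{4.2}$$
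Then $|g-1|\le2e^{-u}$ and $\mathbb E\prod g>0$. By (1.2) and Lemma 4.1,
$$\int_{|u|>N}|g-1|\,|K(x,y)|^2dx=O(e^{-N})$$
locally uniformly in $y$. So Lemma 1.1 applies.

The resulting fermion process is the normalized restriction of $\nu$ to $G_0$. It is memoryless of rate $t$ by (4.1), so it equals some $Q_\Theta$. Since $\{|\omega|\le1\}\subset G_0$, the product form of $\nu$ gives $P=P_\Theta$. Claim (c) follows from Remark 3.3.

*Step 2 (the measure $P_\Theta$).* Let $\Theta\in\mathcal S$ and $t=\operatorname{tr}v(0)$. The density of $Q_\Theta$ is bounded, and $Q_\Theta(G_\tau)\to0$ as $\tau\to\infty$. So $0<|\omega|<\infty$ almost surely.

By Theorem 3.2, the measures $e^{tN}S_{-N}Q_\Theta$ are the restrictions to $G_{-N}$ of a single measure $\nu$ satisfying (4.1). Consequently
$$\nu\{\text{shape}\in B,\ |\omega|\le s\}=s^t\,Q_\Theta\{\text{shape}\in B,\ |\omega|\le1\}.$$
Thus $Q_\Theta\{|\omega|\le1\}>0$, and the lifting $\widetilde P$ of $P_\Theta$ is proportional to $e^{-|\omega|}\nu$. We also see that $P_\Theta$ is equivalent to the law of the shape under $Q_\Theta$.

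*Step 3 (the kernel of the lifting).* The process $\widetilde P_N$ is obtained from $S_{-N}Q_\Theta$ by Lemma 1.1, with weight $\exp(-e^{-u})$. Let $K_N$ be the resulting kernel.

For $N'>N$, let $\chi$ be the indicator of $-N'\le u<-N$. Step 1 of Theorem 3.2 and the last claim of Lemma 1.1 show that $K_N=(K_{N'})^{1-\chi}$. So on $X_{-N}$
$$K_N-K_{N'}=K_{N'}\chi\,(1-\chi K_{N'}\chi)^{-1}\chi K_{N'} .$$
By (1.2) and Lemma 4.1,
$$\|\chi K_{N'}\chi\|^2\le Ce^{-N},\qquad\|\chi K_{N'}(\cdot,y)\|^2\le Ce^{w-N}.$$
Hence $K_N$ converges locally uniformly to a kernel $K$. The correlation measures of $\widetilde P(G_{-N})\widetilde P_N$ increase to those of $\widetilde P$, so $K$ is a kernel for $\widetilde P$. ∎

## 5. Tails and decay rates

For $\Theta\in\mathcal S$ define the *tail kernel* $k(u-w)$ by
$$k(u)=v(u)-\int_0^\infty v(u+r)v(r)^\sharp\,dr,\qquad k(-u)=k(u)^\sharp,\qquad u\ge0. \tag{5.1}$$
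With $\widehat k(y)=\int e^{-iyu}k(u)\,du$, this is equivalent to
$$1-\widehat k(y)=\Theta(iy)\Theta(iy)^\sharp\quad\text{for almost all real }y. \tag{5.2}$$
Unlike [BO1], we do not rescale the tail to have density 1.

**Theorem 5.1.** *Under $P_\Theta$, and under its lifting, $S_{-\tau}\omega$ converges in distribution as $\tau\to+\infty$ to the stationary fermion process with kernel $k(u-w)$. Almost surely,*
$$\lim_{j\to\infty}\alpha_j^{1/j}=e^{-1/k_{++}(0)},\qquad\lim_{j\to\infty}\beta_j^{1/j}=e^{-1/k_{--}(0)},$$
*where $e^{-1/0}=0$.*

*Proof.* Since $v\in L^2$, the kernel $K_\Theta(u+\tau,w+\tau)$ tends to $k(u-w)$ locally uniformly. So $k$ satisfies (1.1). For the same reason $K_\Theta(u+\tau,w)\to0$ in $L^2$ on compact sets.

By (1.3), under $Q_\Theta$ the pair $(\omega,S_{-\tau}\omega)$ converges in distribution to a pair of independent processes, the second with kernel $k$. The first marginal is fixed. By approximation in $L^1(Q_\Theta)$, we may therefore replace the first component by any measurable function of $\omega$, and $Q_\Theta$ by any absolutely continuous probability measure.

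Condition on $|\omega|\le1$, and take the function $\ln|\omega|$. An independent shift does not change a stationary process. This proves the convergence for $P_\Theta$ and for its lifting.

Let $n_\tau$ be the number of points of $Q_\Theta$ in $[0,\tau]\times\{\varepsilon\}$. Its mean is $k_{\varepsilon\varepsilon}(0)\tau+o(\tau)$. Its variance is at most its mean, because the diagonal blocks of the kernel are Hermitian. Chebyshev's inequality along $\tau=m^2$, the Borel–Cantelli lemma and monotonicity give $n_\tau/\tau\to k_{\varepsilon\varepsilon}(0)$ almost surely. This is equivalent to the stated limits, which are unaffected by shifts. ∎

For any stationary kernel $k$ satisfying (1.1), the eigenvalues $\kappa$ of $\widehat k(y)$ satisfy $|\kappa|^2\le\operatorname{Re}\kappa$. So $|1-\lambda\kappa|$ is nonincreasing in $\lambda\in[0,1]$, and positive for $\lambda<1$. The real number $\det(1-\lambda\widehat k(y))$ therefore lies in $[0,1]$ and is nonincreasing in $\lambda$. Define the Szegő integral
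$$p(k)=-\frac1{2\pi}\int\ln\det(1-\widehat k(y))\,dy\in[0,\infty].$$

**Proposition 5.2.** *For $\Theta\in\mathcal S$, the function $\Delta=\det\Theta$ is bounded by 1. Let $c_j$ be its zeros in the half-plane, with multiplicities. Its singular inner factor is $\exp\big(-\int\frac{\sigma(dy)}{s-iy}\big)$ for a finite positive measure $\sigma$, and*
$$t=p(k)+2\sum_j\operatorname{Re}c_j+\sigma(\mathbb R). \tag{5.3}$$
*In particular $p(k)\le t$, with equality exactly when $\Delta$ is outer.*

*Proof.* The entries of $\Theta-1$ lie in $H^2$, so $\Delta$ is the Poisson integral of its boundary values. By (5.2), $|\Delta(iy)|^2=\det(1-\widehat k(y))\le1$. Also $\Delta(s)=1-t/s+o(1/s)$ as $s\to+\infty$.

What remains is the classical formula for an angular derivative [AC]. For $s>0$, the canonical factorization gives
$$-\ln|\Delta(s)|=\int\frac{s}{s^2+y^2}\Big(\sigma(dy)-\frac{\ln|\Delta(iy)|}{\pi}dy\Big)+\sum_j\frac12\ln\Big(1+\frac{4s\operatorname{Re}c_j}{|s-c_j|^2}\Big)+bs,$$
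with $b\ge0$. Multiply by $s$ and let $s\to\infty$. Then $b=0$, and the integral converges monotonically. Fatou's lemma gives $2\sum\operatorname{Re}c_j\le t$. Hence $|s-c_j|\ge s/2$ for $s\ge t$, and dominated convergence applies to the sum. ∎

## 6. Reconstruction from the tail

**Theorem 6.1.** *Let $k\not\equiv0$ be a stationary kernel satisfying (1.1).*

(a) *It is the tail kernel of some $\Theta\in\mathcal S$ if and only if $p(k)<\infty$. In that case $\Theta$ can be chosen with the least possible parameter, $t=p(k)$.*

(b) *This choice is unique if $J=1$, or if $\det(1-\widehat k)$ is bounded away from zero.*

(c) *Suppose $\det(1-\widehat k)$ is bounded away from zero. Condition the stationary process to have no points with $-N<u<0$, and restrict it to $X_0$. As $N\to\infty$, the result converges in distribution to $Q_\Theta$.*

*Proof.* The condition in (a) is necessary by Proposition 5.2. Below, $H^1$ means the Hardy class transferred from the disc. It contains products of functions from $\mathbb C+H^2$. If a boundary function and its conjugate both belong to $H^1$, the function is constant.

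*Step 1 (bounded inverse).* Suppose $(1-\widehat k)^{-1}$ is bounded. Let $L$ be convolution with the function $\ell\in L^2$ defined by $1+\widehat\ell=(1-\widehat k)^{-1}$. By (1.1), $\operatorname{Re}L\ge0$. Let $L_+$ be the compression of $L$ to $X_0$. Then $1+L_+$ is invertible, and
$$\|2(1+L_+)^{-1}-1\|\le1 .$$

Solve $(1+L_+)v=\ell|_{u\ge0}$ column by column, and define $\Theta$ from $v$. The function $\ell-v-\ell*v$ vanishes for $u>0$. So on the imaginary axis
$$(1+\widehat\ell)\,\Theta=\Psi^\sharp,\qquad\Psi\in1+H^2 .$$
The matrix $(\Psi\Theta)^\sharp=\Theta^\sharp(1+\widehat\ell)\Theta$ is fixed by $\sharp$. Hence $\Psi\Theta$ is constant, and its value at $+\infty$ is 1. This proves (5.2). It also shows that $\Delta$ is outer, since $1/\Delta=\det\Psi\in H^1$.

Now (5.1) holds almost everywhere. Its integral term is continuous. So $v$ has a continuous version, with $v(0)=v(0)^\sharp$.

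To check (2.1), fix $s$ and $\xi$, and consider
$$F(\zeta)=\Theta(\zeta)\Theta(s)^\sharp\xi/(\zeta+\bar s)\in H^2 .$$
The projection of $(1+\widehat\ell)F$ onto $H^2$ is $\Psi(s)^\sharp\Theta(s)^\sharp\xi/(\zeta+\bar s)=\xi/(\zeta+\bar s)$. Thus $F$ is the Laplace transform of $(1+L_+)^{-1}(e^{-\bar su}\xi)$. Evaluating at $\zeta=s$ shows that $\Theta(s)\Theta(s)^\sharp$ is the compression of $(1+L_+)^{-1}$ to the plane $e^{-\bar su}\mathbb C^2$. This gives (2.1). Comparison with (3.1) also gives
$$1-K_\Theta=(1+L_+)^{-1}. \tag{6.1}$$

*Step 2 (the general case).* For $0<\lambda<1$, step 1 applies to $\lambda k$ and produces $\Theta_\lambda$. By (3.2) and (5.3),
$$\|v_\lambda\|_2^2\le p(\lambda k)\le p(k).$$
Let $v$ be a weak limit along a sequence $\lambda\uparrow1$. Then $\Theta_\lambda\to\Theta$ pointwise in the half-plane, so (2.1) holds.

By monotone convergence in the Poisson formula for $\ln|\Delta_\lambda|$, the function $\Delta$ is outer and $|\Delta|^2=\det(1-\widehat k)$ on the axis. The $\Delta_\lambda$ converge weakly in $L^2(dy/(1+y^2))$, and their norms converge to that of $\Delta$. So they converge strongly.

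On the axis,
$$(1-\lambda\widehat k)(\operatorname{adj}\Theta_\lambda)^\sharp=\overline{\Delta_\lambda}\,\Theta_\lambda .$$
The adjugate of a $2\times2$ matrix is linear in its entries, so this identity passes to the weak limit. Multiply on the right by $\Theta^\sharp$ and divide by $\overline\Delta$. We obtain (5.2). As in step 1, $v$ is continuous and $v(0)=v(0)^\sharp$. It is nonzero because $k$ is. So $\Theta\in\mathcal S$ and $t=p(k)$.

*Step 3 (uniqueness).* Two solutions $\Theta_1,\Theta_2$ with $t=p(k)$ have the same outer determinant $\Delta$. Put
$$U=\Theta_1^{-1}\Theta_2=(\operatorname{adj}\Theta_1)\Theta_2/\Delta .$$
Its entries are in the Smirnov class, and $U^\sharp=U^{-1}=\operatorname{adj}U$ on the axis. If $J=1$, then $U$ is unitary there and hence bounded. In the other case $1/\Delta$ is bounded. In both cases $U\in H^1$, so $U$ is constant and equals 1.

*Step 4 (conditioning).* Let $g$ be the indicator of the complement of $-N<u<0$, and put $L_N=gLg$. The operator $1+gL$ is invertible, so the conditioning event has positive probability. By Lemma 1.1, the conditioned kernel is
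$$L_N(1+L_N)^{-1}=L_N-L_N(1+L_N)^{-1}L_N .$$
The function $\ell=k+k*\ell$ is continuous and square integrable. The contractions $(1+L_N)^{-1}$ converge strongly to $(1+L_+)^{-1}$, where $L_+$ is extended by zero. So on $X_0$ the kernels converge pointwise and locally boundedly to $L_+(1+L_+)^{-1}$. By (6.1) this is $K_\Theta$, and (1.3) completes the proof. ∎

For example, the sine kernel $\sin\pi u/\pi u$ is not a tail kernel, but its multiple by any $\lambda\in(0,1)$ is one.

## 7. The measures $P_{zz'}$

Put $a=(z+z')/2$ and $\mu=(z-z')/2$, so that $zz'=a^2-\mu^2$. The number $a$ is real, while $\mu$ is real or imaginary with $|\operatorname{Re}\mu|<\frac12$. We use the following known facts; the first three are summarized in [BO2].

- The measure $P_{zz'}$ lives on $\Omega_0$. Changing the signs of $z,z'$ exchanges $\alpha$ and $\beta$ [O1].
- Its lifting with $t=zz'$ has a real kernel $K$ with $J=\operatorname{diag}(1,-1)$ [B2, Theorem 2.7]. In the original coordinates $x,y>0$, with $B_\kappa(x)=x^{-1/2}W_{\kappa,\mu}(x)$,
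$$K^{z,z'}_{++}(x,y)=\frac{B_{a+1/2}(x)B_{a-1/2}(y)-B_{a-1/2}(x)B_{a+1/2}(y)}{\Gamma(z)\Gamma(z')\,(x-y)} .$$
- In logarithmic coordinates the shifts of $K$ converge to a stationary kernel [O2, Theorem 4.1]. Its $++$ entry, read as a limit when $\mu=0$, is
$$\frac{\sin\pi z\,\sin\pi z'}{\pi\sin2\pi\mu}\cdot\frac{\operatorname{sh}\mu u}{\operatorname{sh}(u/2)} . \tag{7.1}$$
- The measure $P_{zz'}$ charges every nonempty open subset of the Thoma simplex [O3].

By Theorem 2.1, the pair $(P_{zz'},zz')$ corresponds to a function $\Theta_{zz'}$ with real $v$. Its determinant is uniquely defined.

**Theorem 7.1.** *For all $z,z'$ of the principal or complementary series,*
$$\det\Theta_{zz'}(s)=D_a(s):=\frac{\Gamma(s+\frac12+\mu)\,\Gamma(s+\frac12-\mu)}{\Gamma(s+\frac12+a)\,\Gamma(s+\frac12-a)} .$$

*Proof.* By symmetry we may assume $a\ge0$. Write $a=a_0+n$ with $-\frac12<a_0\le\frac12$ and $n\in\{0,1,\dots\}$. We bound two terms of (5.3) from below and find that the bounds exhaust $t$.

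*Step 1 (the tail).* Both events $\alpha_1>\beta_1$ and $\beta_1>\alpha_1$ have positive probability. So the first point of $Q_\Theta$ lies on the line $\varepsilon$ with a probability $q_\varepsilon>0$. By memorylessness it lies in $[0,\delta]\times\{\varepsilon\}$ with probability $q_\varepsilon(1-e^{-t\delta})$. Hence both lines are active. By Remark 3.3, $K_\Theta=K^g$ with $g$ from (4.2).

By (1.2) and (1.4), $K^g-K$ is Hilbert–Schmidt on $X_0$. So the tail kernel $k$ of $\Theta$ is the limit of the shifts of $K$, and $k_{++}$ is (7.1). Its Fourier transform is given in [BO1, section 4]. Together with Euler's reflection formula it yields
$$1-\widehat k_{++}(y)=\frac{\operatorname{ch}2\pi y+\cos2\pi a}{\operatorname{ch}2\pi y+\cos2\pi\mu}=|D_{a_0}(iy)|^2 .$$

The function $D_{a_0}$ is analytic in the closed half-plane and has no zeros there, except possibly a simple one at 0. By Stirling's formula it equals $1-(a_0^2-\mu^2)/s+O(s^{-2})$. So it is outer, and the computation in Proposition 5.2 gives
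$$-\frac1{2\pi}\int\ln(1-\widehat k_{++})\,dy=a_0^2-\mu^2 .$$

By (1.1), the matrix $(1-\widehat k)J+E_-$ is nonnegative. Hence $|\widehat k_{+-}|^2\le(1-\widehat k_{++})\widehat k_{--}$, and
$$\det(1-\widehat k)=(1-\widehat k_{++})(1-\widehat k_{--})+|\widehat k_{+-}|^2\le1-\widehat k_{++}. \tag{7.2}$$
Thus $p(k)\ge a_0^2-\mu^2$.

*Step 2 (the zeros).* Fix $0\le j<n$. Put $c=c_j=a-\frac12-j>0$ and $f(x)=x^{c-1/2}e^{-x/2}$.

The three-term recurrence for $W_{\kappa,\mu}$ in $\kappa$ [DLMF, §13.15] gives
$$K^{z,z'}_{++}(x,y)=K^{z-1,z'-1}_{++}(x,y)+\frac{B_{a-1/2}(x)B_{a-1/2}(y)}{\Gamma(z)\Gamma(z')} .$$
The Mellin transform of $e^{-x/2}W_{\kappa,\mu}$ [DLMF, §13.23] gives
$$(f,B_{a-1/2-m})=\frac{\Gamma(z-j)\Gamma(z'-j)}{\Gamma(m-j+1)} .$$
Iterate the recurrence and drop the remaining operator $K_{++}^{z-m,z'-m}\ge0$. By Gauss's summation theorem,
$$(K_{++}f,f)\ge\Gamma(z-j)\Gamma(z'-j)\sum_{i\ge0}\frac{(1+j-z)_i(1+j-z')_i}{i!^2}=\Gamma(2c)=\|f\|^2 .$$

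Since $\|K\|\le1$, the function $f$, placed on the line $+$, satisfies $Kf=f$. Then $(1+(g-1)K)f=gf$, so $K^g$ fixes $\sqrt g f$. In logarithmic coordinates $\sqrt gf$ is $e^{-cu}$ on the line $+$ of $X_0$. Formula (3.1) and the injectivity of $T$ now give $\Delta(c)=0$.

*Step 3 (the balance).* We have $2\sum_{j<n}c_j=a^2-a_0^2$ and $t=a^2-\mu^2$. So (5.3) forces equality in (7.2) almost everywhere. It also excludes further zeros and a singular factor. Therefore
$$\Delta(s)=D_{a_0}(s)\prod_{j<n}\frac{s-c_j}{s+c_j}=D_a(s).\qquad∎$$

**Corollary 7.2.** *Let $|z+z'|<1$, and let $k$ be the tail kernel of $P_{zz'}$. Every $\Theta\in\mathcal S$ with tail kernel $k$ has $t\ge zz'$, and equality holds only for $\Theta_{zz'}$. The measure $P_{zz'}$ is obtained from its stationary tail process in three operations: empty the negative half-line as in Theorem 6.1(c), condition on $|\omega|\le1$, and take the shape.*

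*Proof.* For $|a|<\frac12$, the function $D_a$ is outer and bounded away from zero. Apply Proposition 5.2 and Theorem 6.1. ∎

**Comments.** 1) The shift $(z,z')\mapsto(z+1,z'+1)$ multiplies $\det\Theta_{zz'}$ by
$$\frac{s-a-\frac12}{s+a+\frac12}.$$
This factor has modulus 1 on the imaginary axis, so $\widehat k_{++}=1-|\Delta|^2$ does not see it. For $a>-\frac12$ the new zero adds $2a+1$ to (5.3), which is the increment of $zz'$.

2) If we substitute a positive integer $N$ for $z'$, with $|\mu|<\frac12$, the outer factor of $D_a$ becomes 1. What remains is a Blaschke product with $N$ zeros at unit spacing. By Example 8.2 below, this is the function of the $N$-point Laguerre ensemble. The periodicity and the degeneration in [BO1, Remark 3.3] thus come from the same Blaschke factors.

3) We have computed only the determinant of $\Theta_{zz'}$ in closed form, not its entries.

## 8. The scalar case and Poisson–Dirichlet

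**Corollary 8.1.** *The fermion pairs with $\beta=0$ almost surely are exactly those given by $\Theta=\operatorname{diag}(\theta,1)$, where $\theta$ is analytic in $\operatorname{Re}s>0$,*
$$|\theta(s)|\le1,\qquad\theta(s)=1-t/s+o(1/s)\quad(s\to+\infty),\qquad t>0 .$$

*Proof.* If $\beta=0$, then $Q_\Theta$ has no points on the line $-$. By (1.2), only $v_{++}$ can be nonzero, and $\theta$ has the stated properties.

Conversely, for such a $\theta$ the positive harmonic function $\operatorname{Re}(1-\theta)$ is the Poisson integral of a finite measure. Both $|1-\theta|^2$ and $1-|\theta|^2$ are at most $2\operatorname{Re}(1-\theta)$. Hence $1-\theta\in H^2$, and $\widehat k=1-|\theta|^2$ is integrable. By (5.1), $v$ is continuous and $v(0)$ is real. ∎

Each of the three canonical factors of a bounded analytic function gives a familiar process.

**Example 8.2 (Blaschke products).** Let $\theta=\prod_{j=1}^N(s-c_j)/(s+\bar c_j)$ with distinct $c_j$. Then $K_\Theta$ projects onto the span of the functions $e^{-\bar c_ju}$. The measure $P_\Theta$ lives on $\alpha_1+\dots+\alpha_N=1$, with density proportional to $|\det[\alpha_i^{c_j-1/2}]|^2$. When $c_{j+1}-c_j=1$, this is the fixed trace Laguerre ensemble.

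**Example 8.3 (a singular function).** For $\theta=e^{-t/s}$, comparison of double Laplace transforms gives
$$K_\Theta(u,w)=t\int_0^1J_0(2\sqrt{tur})\,J_0(2\sqrt{twr})\,dr .$$
This is the Bessel kernel of order 0. Its exponential gap probability is the limiting form of Edelman's law for the smallest singular value [E]. The tail is empty, so the $\alpha_j$ decay faster than any geometric progression.

**Example 8.4 (outer functions).** Take $\theta=D_a$, where now $a$ is either imaginary or in $[0,\frac12]$, and $a^2>\mu^2$. Then $t=a^2-\mu^2$ and
$$\widehat k(y)=\frac{\cos2\pi\mu-\cos2\pi a}{\cos2\pi\mu+\operatorname{ch}2\pi y}.$$
The numerator takes every positive value compatible with $\widehat k\le1$. After rescaling to density 1, we obtain all the $\sin/\operatorname{sh}$ and $\operatorname{sh}/\operatorname{sh}$ kernels allowed by [BO1, Proposition 4.2]. Nonzero imaginary $a$ gives those not reached by the measures $P_{zz'}$.

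Finally, the Poisson–Dirichlet measure is a limit of members of the family. Take $\theta=1-t/(s+c)$ with $c\ge t$, so that $v=te^{-cu}$. As $c\to\infty$, the kernel (2.2) tends boundedly to $t$ on the diagonal and to 0 off it. So $Q_\Theta$ tends to the Poisson process of rate $t$. The mass converges jointly with it, since the points beyond $N$ carry expected mass at most $te^{-N}$.

The construction in Theorem 2.1(a) then becomes the known construction of the Poisson–Dirichlet measure from the scale-invariant Poisson process [ABT]. By Corollary 7.2, the same operations produce $P_{zz'}$, for $|z+z'|<1$, when the stationary Poisson process is replaced by the tail process of $P_{zz'}$.
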